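\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\cc}{\mathrm{CC}}
\newcommand{\rnk}{\mathrm{rank}}

\title{A variational approach to rank bounds in communication complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Sasson, Lovett and Zewi [2011] proved, assuming the Polynomial Freiman--Ruzsa conjecture, that a $\{0,1\}$-valued matrix of real rank $r$ has deterministic communication complexity $O(r/\log r)$. We give a short, elementary and unconditional proof. It yields the stronger bound $O(\sqrt r)$ of Sudakov and Tomon [2023].

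The proof chooses distributions on the rows and on the columns that maximize their entropy minus a penalty on the density of ones. The second derivative test shows that their supports form an all-zero submatrix. A version of the rank-halving argument of Nisan and Wigderson [1995] then gives the protocol.
\end{abstract}

\section{Introduction}

This paper gives a simple proof of the theorem of Ben-Sasson, Lovett and Zewi \cite{BLZ11} that a boolean function whose matrix has rank $r$ can be computed with $O(r/\log r)$ bits of communication. The proof needs no hypothesis from additive combinatorics, and it reaches $O(\sqrt r)$ bits, the best bound currently known \cite{ST23}.

The contribution is a way of finding a large monochromatic submatrix in one step, as the support of the maximizer of an explicit function. The analysis uses only a second-order Taylor expansion and the singular value decomposition.

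\subsection{Communication complexity and rank}

Let $M\in\{0,1\}^{X\times Y}$, where $X,Y$ are finite and nonempty. Alice holds a row $x$, Bob holds a column $y$, and they want to determine $M(x,y)$. We write $\cc(M)$ for the least worst-case number of bits exchanged by a deterministic protocol for this task, $\rnk(M)$ for the rank of $M$ over $\R$, and $|M|$ for its number of entries. The submatrix with rows $A$ and columns $B$ is $M[A,B]$. It is \emph{monochromatic} if its entries are all equal.

The classical bounds place $\cc(M)$ between $\log\rnk(M)$ and $\rnk(M)+1$ (see \cite{KN97}). Lov\'asz and Saks \cite{LS88} conjectured that the truth is near the lower end.

\begin{conjecture}[Log-rank]
Every $\{0,1\}$-valued matrix $M$ of rank $r\ge2$ satisfies $\cc(M)=O(\log^c r)$, where $c$ is an absolute constant.
\end{conjecture}

The exponent $c$ must be at least $2$, by work of G\"o\"os, Pitassi and Watson \cite{GPW15} that was recently sharpened by Pabbaraju \cite{Pab26}.

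\subsection{Sublinear upper bounds}

The bound $O(r/\log r)$ of \cite{BLZ11} was derived from the Polynomial Freiman--Ruzsa (PFR) conjecture, by way of the Balog--Szemer\'edi--Gowers theorem and an approximate duality lemma. Gowers, Green, Manners and Tao \cite{GGMT25} have since proved PFR. There are also proofs that avoid PFR and give better bounds.

\begin{itemize}
\item Lovett \cite{Lov16} obtained $O(\sqrt r\log r)$ by amplifying a discrepancy bound that rests on John's ellipsoid theorem and Grothendieck's inequality.
\item Rothvoss \cite{Rot14} gave a more direct proof of Lovett's bound, the simplest earlier proof we know. It factors the matrix using John's theorem and then applies repeated Gaussian hyperplane rounding.
\item Sudakov and Tomon \cite{ST23} obtained $O(\sqrt r)$ by iterating a density decrement, which they derive from a semidefinite relaxation, Grothendieck's inequality and spectral estimates. Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST24} extended the underlying submatrix theorem to a class of nonnegative matrices.
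\end{itemize}

The proofs in \cite{Lov16,Rot14,ST23} first find an \emph{almost} monochromatic submatrix. They then extract a monochromatic one using a lemma of Gavinsky and Lovett \cite{GL14}, and finish with the reduction of Nisan and Wigderson \cite{NW95}.

We prove the following theorem from first principles.

\begin{thm}[Main]\label{thm:main}
Every $\{0,1\}$-valued matrix $M$ of rank $r\ge 2$ satisfies $\cc(M)=O(\sqrt r)$. In particular, $\cc(M)=O(r/\log r)$.
\end{thm}

\subsection{Monochromatic submatrices}

The difficulty of the theorem lies in the next statement. Up to the constant in the exponent it is due to Sudakov and Tomon \cite{ST23}. To our knowledge the proof given here is new.

\begin{lem}[Main technical lemma]\label{lem:main}
Let $r\ge1$. Every $\{0,1\}$-valued matrix $M$ of rank at most $r$ has a monochromatic submatrix with at least $e^{-20\sqrt r}|M|$ entries.
\end{lem}

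Our proof of the lemma uses neither John's theorem nor Grothendieck's inequality. It has no rounding step and no iteration, and it does not pass through an almost monochromatic submatrix.

\subsection{Proof overview}

\paragraph{From monochromatic submatrices to a protocol.}
As Nisan and Wigderson \cite{NW95} observed, either the rows or the columns through a monochromatic submatrix have rank at most about $r/2$. We delete such sets of rows or columns until nothing is left, which takes $2^{O(\sqrt r)}$ steps. The players announce when their inputs were deleted, and this halves the rank. This is a minor rearrangement of the argument of \cite{NW95}, which spares us from counting leaves and balancing a protocol tree.

\paragraph{Finding a monochromatic submatrix.}
Suppose that at most half of the entries are ones. Given distributions $\mu$ on the rows and $\nu$ on the columns, let $p$ be the probability of a one under $\mu\times\nu$. We maximize
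\[
H(\mu)+H(\nu)-20\sqrt{rp},
\]
where $H$ is entropy. Comparison with the uniform distributions shows that the maximizer has large supports. If $p>0$ there, then the entries have variance at least $p/2$. Low rank forces a noticeable share of this variance into the row averages, the column averages, or a single pair of singular vectors. In each case a small move in that direction increases the function. So $p=0$, and the supports form an all-zero submatrix.

\paragraph{Related ideas.}
The penalty $\sqrt{rp}$ is suggested by \cite{ST23}, where a constant-factor loss in size lowers the density by $\Omega(\sqrt{p/r})$. Obtaining a large singular value from low rank is a step in both \cite{NW95} and \cite{ST23}. Barak, Kothari and Steurer \cite{BKS17} connected Lovett's theorem with reweightings of small entropy cost. Entropy minus energy over product distributions is the mean-field functional of statistical physics. The plan of optimizing an entropy functional and showing that the optimizer is degenerate also underlies the proof of PFR in \cite{GGMT25}.

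\paragraph{Paper organization.}
Section~\ref{sec:mono} proves Lemma~\ref{lem:main}, and Section~\ref{sec:cc} deduces Theorem~\ref{thm:main} from it.

\section{Large monochromatic submatrices by maximizing entropy}\label{sec:mono}

The argument uses only that each entry $z$ satisfies $0\le z\le z^2$, so we state it in that generality.

\begin{lem}[Main technical lemma, general form]\label{lem:general}
Let $r\ge1$, and let $M\in\R^{X\times Y}$ have rank at most $r$, entries in $\{0\}\cup[1,\infty)$, and average entry $\eps\le1/2$. Then $M$ has an all-zero submatrix with at least $e^{-20\sqrt{\eps r}}|M|$ entries.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $J$ be the all-ones matrix. Both $M$ and $J-M$ have rank at most $r+1\le2r$, and one of them has average entry at most $1/2$. Apply Lemma~\ref{lem:general} to that one.
\end{proof}

\paragraph{Preliminaries.}
The entropy of a distribution $\mu$ on a finite set is $H(\mu)=-\sum_x\mu(x)\ln\mu(x)$, with $0\ln0=0$. It is continuous in $\mu$. It is at most the natural logarithm of the size of the support, with equality for a uniform distribution.

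We use the singular value decomposition in weighted form. If $\mu,\nu$ are distributions with supports $A,B$, and $N\in\R^{A\times B}$ has rank $k$, then
\begin{equation}\label{eq:svd}
N(x,y)=\sum_{i=1}^k\sigma_i\,u_i(x)\,v_i(y),
\end{equation}
where $\sigma_i>0$, the $u_i$ are orthonormal in $L^2(\mu)$, and the $v_i$ are orthonormal in $L^2(\nu)$. This is the usual decomposition applied to the matrix with entries $\sqrt{\mu(x)\nu(y)}\,N(x,y)$.

\paragraph{The maximizer.}
Put $\lambda=10\sqrt r$. For distributions $\mu$ on $X$ and $\nu$ on $Y$ define
\[
p(\mu,\nu)=\sum_{x,y}\mu(x)\nu(y)M(x,y),\qquad
\Phi(\mu,\nu)=H(\mu)+H(\nu)-2\lambda\sqrt{p(\mu,\nu)}.
\]
The function $\Phi$ is continuous on a compact set. Fix a maximizer $(\mu,\nu)$, let $A,B$ be the two supports, and write $p=p(\mu,\nu)$. Comparison with the uniform distributions gives
\begin{equation}\label{eq:compare}
\ln(|A||B|)-2\lambda\sqrt p\;\ge\;\Phi(\mu,\nu)\;\ge\;\ln|M|-2\lambda\sqrt\eps .
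\end{equation}
Since $|A||B|\le|M|$, it follows that $p\le\eps\le1/2$.

\begin{claim}\label{clm:zero}
The maximizer has $p=0$.
\end{claim}

The lemma is immediate from this claim.

\begin{proof}[Proof of Lemma~\ref{lem:general}]
As $p=0$ and the entries are nonnegative, $M[A,B]$ is all-zero. By \eqref{eq:compare}, $|A||B|\ge e^{-2\lambda\sqrt\eps}|M|=e^{-20\sqrt{\eps r}}|M|$.
\end{proof}

\paragraph{The second derivative test.}
It remains to prove Claim~\ref{clm:zero}. From now on expectations are over independent $x\sim\mu$ and $y\sim\nu$, and $\|f\|^2=\E[f^2]$. We omit arguments, so that $\E[Muv]$ means $\E[M(x,y)u(x)v(y)]$.

\begin{proposition}[Second-order condition]\label{prop:second}
Suppose that $p>0$. Then all $u:A\to\R$ and $v:B\to\R$ with $\E[u]=\E[v]=0$ satisfy
\begin{equation}\label{eq:second}
\frac{\lambda}{4p^{3/2}}\big(\E[M(u+v)]\big)^2-\frac{\lambda}{\sqrt p}\,\E[Muv]\;\le\;\frac{\|u\|^2+\|v\|^2}{2}.
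\end{equation}
\end{proposition}

\begin{proof}
For small $|t|$, both $\mu_t=(1+tu)\mu$ and $\nu_t=(1+tv)\nu$ are distributions, with supports $A$ and $B$. The function $t\mapsto\Phi(\mu_t,\nu_t)$ is smooth near $0$ and has a maximum there. So the coefficient of $t^2$ in its Taylor expansion is at most $0$.

Since $(-z\ln z)''=-1/z$, the two entropies contribute $-(\|u\|^2+\|v\|^2)/2$ to this coefficient. Moreover,
\[
p(\mu_t,\nu_t)=p+t\,\E[M(u+v)]+t^2\,\E[Muv]
\quad\text{and}\quad
\sqrt{p+h}=\sqrt p+\frac{h}{2\sqrt p}-\frac{h^2}{8p^{3/2}}+O(|h|^3).
\]
Hence the term $-2\lambda\sqrt{p(\mu_t,\nu_t)}$ contributes exactly the left side of \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:zero}]
Suppose that $p>0$. Let $a(x)=\E_y[M(x,y)]-p$ and $b(y)=\E_x[M(x,y)]-p$, and define $N$ on $A\times B$ by
\[
M(x,y)=p+a(x)+b(y)+N(x,y).
\]
Thus $N$ arises from $M[A,B]$ by subtracting the $\mu$-average row from each row, and then the $\nu$-average column from each column. Neither step increases rank, so $\rnk(N)\le r$. The functions $a$ and $b$, and all rows and columns of $N$, have mean zero. The four summands are therefore orthogonal, and
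\begin{equation}\label{eq:pyth}
p=\E[M]\le\E[M^2]=p^2+\|a\|^2+\|b\|^2+\|N\|^2 .
\end{equation}

First apply \eqref{eq:second} with $(u,v)=(a,0)$. Since $\E[Ma]=\|a\|^2$, it reads $\lambda\|a\|^4/(4p^{3/2})\le\|a\|^2/2$. Hence
\[
\|a\|^2\le 2p^{3/2}/\lambda\le p/5 .
\]
By symmetry, $\|b\|^2\le p/5$.

Next decompose $N$ as in \eqref{eq:svd}. The function $u_i=\sigma_i^{-1}\E_y[Nv_i]$ is a linear combination of columns of $N$, so it has mean zero, and likewise so does $v_i$. Thus $\E[Mu_iv_i]=\E[Nu_iv_i]=\sigma_i$. Apply \eqref{eq:second} with $(u,v)=(u_i,-v_i)$ and drop its first term, which is nonnegative. This gives $\lambda\sigma_i/\sqrt p\le1$, so
\[
\|N\|^2=\sum_i\sigma_i^2\le rp/\lambda^2=p/100 .
\]

Finally $p^2\le p/2$, and \eqref{eq:pyth} yields $p\le p/2+p/5+p/5+p/100<p$, a contradiction.
\end{proof}

\begin{rem}
Lemma~\ref{lem:general} also recovers \cite[Theorem 1.12]{HMST24}, which is stated with $O(\log r+\sqrt{\eps r})$ in the exponent. That paper shows that the order $\sqrt{\eps r}$ is optimal for this class of matrices when $\eps\gg(\log r)^2/r$. So any improvement on the order $\sqrt r$ in Lemma~\ref{lem:main} must use more about the entries than we do here.
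\end{rem}

\section{From monochromatic submatrices to communication protocols}\label{sec:cc}

We now deduce Theorem~\ref{thm:main} from Lemma~\ref{lem:main}, using the rank-halving idea of \cite{NW95}. A \emph{strip} of a matrix $M\in\{0,1\}^{X\times Y}$ is a submatrix made of whole rows or of whole columns, that is, one of the form $M[A,Y]$ or $M[X,B]$.

\begin{lem}[Existence of a large strip of half the rank]\label{lem:strip}
Let $r\ge1$. Every $\{0,1\}$-valued matrix $M$ of rank at most $r$ has a strip of rank at most $\lceil r/2\rceil$ with at least $e^{-20\sqrt r}|M|$ entries.
\end{lem}

\begin{proof}
Let $M[A,B]$ be the monochromatic submatrix given by Lemma~\ref{lem:main}. Both $M[A,Y]$ and $M[X,B]$ contain it, so both are large enough.

Consider the linear map that restricts a vector in $\R^X$ to the coordinates in $A$. On the column space of $M$, its kernel has dimension $\rnk(M)-\rnk(M[A,Y])$. On the subspace spanned by the columns in $B$, its kernel has dimension $\rnk(M[X,B])-\rnk(M[A,B])$. The second kernel lies inside the first, so
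\[
\rnk(M[A,Y])+\rnk(M[X,B])\le\rnk(M)+\rnk(M[A,B])\le r+1 .
\]
One of the two strips therefore has rank at most $\lfloor(r+1)/2\rfloor=\lceil r/2\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C(r)$ be the supremum of $\cc(M)$ over all $\{0,1\}$-valued matrices of rank at most $r$. In a matrix of rank at most $1$ the ones form a product set, so one bit from each player suffices and $C(1)\le2$.

Let $r\ge2$ and let $M$ have rank at most $r$. Merging equal rows or equal columns does not change $\cc(M)$, so assume that the rows are distinct and the columns are distinct. A row is determined by its entries in a set of at most $r$ columns that span the column space. Hence there are at most $2^r$ rows, and similarly at most $2^r$ columns, so $|M|\le4^r$.

Before receiving their inputs, the players fix the following sequence of matrices, starting from $M_1=M$. At step $i$, let $S_i$ be a strip of $M_i$ given by Lemma~\ref{lem:strip}, always with the same parameter $r$, and delete it from $M_i$ to obtain $M_{i+1}$. Stop when no rows or no columns remain, and let $T$ be the number of steps. Each step removes at least a fraction $\delta=e^{-20\sqrt r}$ of the remaining entries. Thus $1\le|M_T|\le e^{-\delta(T-1)}4^r$, which gives
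\[
T\le1+2r/\delta=2^{O(\sqrt r)}.
\]

On input $(x,y)$, Alice sends the number of the step at which row $x$ is deleted, or $T+1$ if it never is. Bob does the same for column $y$. This costs $2\lceil\log_2(T+1)\rceil=O(\sqrt r)$ bits. Let $i$ be the smaller of the two numbers. Then $i\le T$, because all rows or all columns are eventually deleted. Both $x$ and $y$ are present in $M_i$, and one of them is deleted at step $i$, so $(x,y)$ is a position in $S_i$. The players continue with an optimal protocol for $S_i$. Therefore
\[
C(r)\le C(\lceil r/2\rceil)+O(\sqrt r).
\]
It follows that $C(2^k)\le2+\sum_{j=1}^kO(2^{j/2})=O(2^{k/2})$. Since $C$ is nondecreasing, $C(r)=O(\sqrt r)$ for all $r\ge1$. Finally, $\log r=O(\sqrt r)$, so $C(r)=O(r/\log r)$ for $r\ge2$.
\end{proof}

\end{document}
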